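\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\intc}{\underline{c}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CZ}{\mathcal C_{\mathcal Z}}
\newcommand{\UZc}{\mathbb U_{\mathcal Z,\underline{c}}}
\newcommand{\Sh}{\mathcal S}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{introremark}{Remark}
\numberwithin{equation}{section}

\begin{document}

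\title{The canonical function of the continuous associahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous associahedron of Kulkarni, Matherne, Mousavand and Rock is a continuum version of the polytopes whose canonical forms are the tree amplitudes of bi-adjoint $\phi^3$ theory. We prove that these canonical forms have a continuum limit as well. For every zigzag and every regular point, we determine the amplitude up to a factor $1+o(1)$ as the number of particles tends to infinity. It is an explicit local factor, which contains an anomalous power of the number of particles, times a canonical function of the continuous associahedron. This function factorizes on facets, where its poles have a real order greater than one that we compute. Finally, for the linear zigzag, we show that the open string amplitude obeys the same asymptotic law.
\end{abstract}

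\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The associahedron enters particle physics through its canonical form \cite{ABL17}. Arkani-Hamed, Bai, He and Yan \cite{ABHY18} realized it as a polytope in kinematic space whose canonical function is the tree amplitude of bi-adjoint $\phi^3$ theory. This is a sum over the triangulations of a polygon with one side for each particle. It has a simple pole on each facet, and the residue there is a product of two smaller amplitudes. The realization was extended to all Dynkin quivers in \cite{BCDMTY24}. In \cite{AHST22} it was identified with the space of positive solutions of a discrete wave equation. Kulkarni, Matherne, Mousavand and Rock \cite{KMMR} then constructed the continuous associahedron $\UZc$, an infinite dimensional convex set that carries a cluster theory.

These works give the continuum limit of the polytope, but not of the amplitude. Our aim is to construct the latter. There are two reasons to want it.
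\begin{itemize}
\item The canonical form is what makes the associahedron an amplituhedron. For $\UZc$ the usual definition is not available, since there are no top forms and the facets come in a continuous family. Koefler and Sinn \cite{KS25} obtained a canonical form for the $m=2$ amplituhedron with infinitely many particles, but their limit is a finite dimensional semialgebraic set.
\item The behavior of amplitudes with very many particles is a problem in its own right. Figueiredo \cite{F26} has announced a tropical approach to it. In certain positive regions of kinematic space this gives the leading order through an optimization problem, and in simple limits it gives a $1/n$ expansion. We know that work only from the abstract of a lecture. Here we prove asymptotic equivalence, constant factor included, for the infinite dimensional family of kinematics supplied by $\UZc$.
\end{itemize}

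\subsection{The canonical function}

Fix a zigzag $\ZZ$ and a positive Lipschitz function $\intc$. A point $\Phi$ of $\UZc$ is a nonnegative solution of the wave equation with source $\intc$ on a region $\CZ$ of a strip. We call $\Phi$ \emph{regular} if it is piecewise smooth and bounded below by a positive multiple of the distance to the edges of the strip (Definition~\ref{def:regular}). Cutting each straight piece of $\ZZ$ into $n$ parts gives a grid. The restriction of $\Phi$ to this grid is a point of a finite associahedron, and we write $A_n(\Phi)$ for its amplitude.

\begin{thm}[Theorem~\ref{thm:limit} and Corollary~\ref{cor:limit}]\label{thm:A}
For every zigzag $\ZZ$ and every regular $\Phi\in\UZc$, the limit
\[
\Omega(\Phi)=\lim_{n\to\infty}A_n(\Phi)/\mathcal N_n(\Phi)
\]
exists, is positive and finite, and does not depend on the grid. Here $\mathcal N_n(\Phi)$ is the explicit product \eqref{eq:N}, which involves only the behavior of $\Phi$ and $\intc$ at the edges of the strip.
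\end{thm}

We call $\Omega$ the \emph{canonical function} of $\UZc$. It is a limit of explicit integrals over triangulated polygons inscribed in a circle (Definition~\ref{def:diagram}).

For example, let $\ZZ_+$ be the zigzag with one segment, of slope $+1$. Its regular points have the form
\[
\Phi(a,b)=\int_a^b m(t)\,dt-\iint_{a<s<u<b}\intc(s,u)\,ds\,du,\qquad 0\le a<b\le1,
\]
with $\Phi(0,1)=0$. Suppose that $m$ is Lipschitz. Put $c(t)=\intc(t,t)$ and
\[
\kappa_0=\lim_{t\to0}\frac{\Phi(0,t)}{\Phi(t,1)},\qquad
\kappa_1=\lim_{t\to1}\frac{\Phi(t,1)}{\Phi(0,t)},\qquad
\nu=\kappa_0+\kappa_1+\int_0^1\frac{c}{m}.
\]
Then Theorem~\ref{thm:A} says that the amplitude for $n+2$ particles satisfies
\begin{equation}\label{eq:linear}
A_n(\Phi)\sim n^{\,n+\nu}\exp\Big(-n\int_0^1\log m\Big)\cdot
\frac{\exp\big(\int_0^1\frac cm\log\frac{\beta}{m}\big)}{m(0)^{\kappa_0}\,m(1)^{\kappa_1}}\cdot\Omega(\Phi).
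\end{equation}
Here and below, $\beta=\exp(C_{\mathrm E}-\frac32)$, where $C_{\mathrm E}$ is Euler's constant.

\subsection{The canonical function as an amplitude}

The defining property of a canonical form is factorization on the boundary. Suppose that $\Phi_0\in\UZc$ vanishes at a single point $X_0$ (Definition~\ref{def:facet}). It has four one-sided slopes along the light rays through $X_0$. In natural units we write them as $1/\kappa_1^\pm$ and $1/\kappa_2^\pm$. Let $K_i=\kappa_i^-+\kappa_i^+$ and $K=K_1+K_2$. The chord $X_0$ cuts the circle in two, and $\Phi_0$ restricts to functions $\Phi^-$ and $\Phi^+$ on the chords of the two parts.

\begin{thm}[Theorem~\ref{thm:factor}]\label{thm:B}
Let $\Phi_1$ be regular and let $\Phi_\e=(1-\e)\Phi_0+\e\Phi_1$. If the four slopes are nonzero, then $K>2$ and, as $\e\to0$,
\[
\Omega(\Phi_\e)\sim\frac{\Gamma(K-1)}{\Gamma(K_1)\Gamma(K_2)}
\Big(\prod_{i,\pm}\Gamma(\kappa_i^\pm)\,(\kappa_i^\pm)^{1-\kappa_i^\pm}\Big)
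\frac{\Omega(\Phi^-)\,\Omega(\Phi^+)}{\Phi_\e(X_0)^{K-1}}.
\]
If one of the slopes is zero, then $\Omega(\Phi_\e)$ grows faster than every power of $1/\e$.
\end{thm}

Thus factorization survives in the limit, while the simple poles of neighboring facets merge into a pole of order $K-1$.

The associahedron also has a stringy canonical function \cite{AHL21}, the Koba--Nielsen integral $A_n^{\alpha'}(\Phi)$ of open string theory. It tends to $A_n(\Phi)$ as $\alpha'\to0$.

\begin{thm}[Theorem~\ref{thm:string}]\label{thm:C}
For every regular $\Phi\in\mathbb U_{\ZZ_+,\intc}$ and every $\alpha'>0$, the ratio $A_n^{\alpha'}(\Phi)/\mathcal N_n(\Phi)$ converges to a positive number $\Omega^{\alpha'}(\Phi)$. Moreover, $\Omega^{\alpha'}(\Phi)\to\Omega(\Phi)$ as $\alpha'\to0$.
\end{thm}

\begin{introremark}
We do not define $\Omega$ at points of $\UZc$ that are not piecewise smooth, and we prove Theorem~\ref{thm:C} only for $\ZZ_+$. On the other hand, the convergence theorem uses neither the wave equation nor the sign of $\intc$. It holds for any kinematics that vanishes linearly on short chords in the sense of Definition~\ref{def:kin}.
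\end{introremark}

\subsection{Outline}
Section~\ref{sec:setup} recalls the finite and continuous associahedra and isolates the properties that we use. In Section~\ref{sec:small} we evaluate the sum over triangulations of a small arc, which is the source of all the divergences. Sections~\ref{sec:limit}, \ref{sec:factor} and \ref{sec:string} prove Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

Two ideas are borrowed. To first approximation, the triangulation of a small arc is a random binary search tree, and the induction in Lemma~\ref{lem:unmarked} adapts R\"osler's bound for the exponential moments of Quicksort \cite{R91}. The product solution in Lemma~\ref{lem:marked} is an instance of the splitting of amplitudes found in \cite{CEG22,ACDFH24}.

\subsection{Setting and notation}
Implied constants never depend on $n$, on the arc under consideration, or on the size $\eta$ of a cutoff, unless we say so. An arc is \emph{small} if its length is below a fixed constant, which we may decrease finitely many times. We always take $n$ large.

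\section{Finite case and continuous kinematics}\label{sec:setup}

\subsection{Amplitudes and currents}
Assign a number $X_{ij}>0$ to each diagonal of a convex $N$-gon. The \emph{amplitude} is
\[
A(X)=\sum_{T}\ \prod_{ij\in T}\frac1{X_{ij}},
\]
where $T$ runs over the triangulations. When $X$ satisfies the deformed mesh relations of a quiver of type $A_{N-3}$, this is the canonical function of the associahedron at $X$ \cite{ABHY18,AHST22}. We use only the displayed formula.

Inscribe the polygon in a circle. An arc between two vertices \emph{encloses} the set $I$ of vertices in its interior, and we write $X(I)$ for the value of $X$ on its chord. The \emph{current} $B(I)$ is the sum, over the triangulations of the polygon spanned by the arc, of the product of $1/X$ over the diagonals and the closing chord. We put $B(\emptyset)=1$. Sorting by the apex $k$ of the triangle on the closing chord gives the Berends--Giele recursion \cite{BG88}:
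\begin{equation}\label{eq:BG}
X(I)B(I)=\sum_{k\in I}B(I_{<k})B(I_{>k}).
\end{equation}

\subsection{The continuous associahedron}
We replace the coordinates $(x,y)$ of \cite{KMMR} by the light-cone coordinates $a=(x-y-\frac\pi2)/2\pi$ and $b=(x+y+\frac\pi2)/2\pi$. The strip becomes $0<b-a<1$, and the shift becomes $(a,b)[1]=(b,a+1)$. After a translation, a zigzag $\ZZ$ is a path from $(0,0)$ to $(L-1,L)$, where $0\le L\le1$. It consists of finitely many segments, along each of which either $b$ increases or $a$ decreases. Let $\CZ$ be the region between $\ZZ$ and $\ZZ[1]$, both included.

Let $\intc$ be Lipschitz on the closed strip and positive on $\CZ$; we absorb the Jacobian into it. The \emph{continuous associahedron} $\UZc$ consists of the functions $\Phi$ that vanish on the edges of the strip, are nonnegative on $\CZ$, and satisfy
\begin{equation}\label{eq:mesh}
\Phi(a,b)+\Phi(a',b')=\Phi(a,b')+\Phi(a',b)+\int_a^{a'}\!\!\int_b^{b'}\intc
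\qquad(a<a'\le b<b'\le a+1).
\end{equation}
Apply the case $a'=b$ to $\Phi$ and to $\Phi\circ[1]$. It shows that there are functions $f_0$ and $f_1$ with
\begin{equation}\label{eq:f}
\begin{aligned}
\Phi(a,b)&=f_0(b)-f_0(a)-\iint_{a<s<u<b}\intc(s,u)\,ds\,du,\\
\Phi(b,a+1)&=f_1(b)-f_1(a)-\iint_{a<s<u<b}\intc(u,s+1)\,ds\,du.
\end{aligned}
\end{equation}

\begin{definition}\label{def:regular}
A point $\Phi\in\UZc$ is \emph{piecewise smooth} if its restriction to the closure of $\ZZ$ is continuous and piecewise $C^{1,1}$. By \eqref{eq:f}, the same is then true of $f_0$ and $f_1$. It is \emph{regular} if, in addition, $\Phi(a,b)/\min(b-a,1-b+a)$ is bounded away from zero on $\CZ$.
\end{definition}

\begin{example}\label{xmp:constant}
If $\intc=2$, then $(b-a)(1-b+a)$ is regular for every $\ZZ$. More generally, suppose $\inf\intc>2\e>0$. Adding $\e(b-a)(1-b+a)$ to the solution for $\intc-2\e$ that vanishes on $\ZZ$ \cite[Section 6.1]{KMMR} gives a regular point.
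\end{example}

Let $\Phi$ be regular. We define two functions on $\R/\Z$. For $0<t<L$, put $m(t)=f_0'(t)$ and $c(t)=\intc(t,t)$. For $L-1<t<0$, put $m(t)=f_1'(t)$ and $c(t)=\intc(t,t+1)$. Then $m$ is piecewise Lipschitz and bounded away from zero. We call $\mu=m\,dt$ the \emph{mass}, and we put $\gamma=c/m^2$.

Let $e$ be one of the two ends of $\ZZ$. At exactly one of the corners $e$ and $e[1]$, the boundary of $\CZ$ makes the angle $\pi/4$. As $P\to e$ along $\ZZ$, let $\kappa_e$ be the limit of $\Phi(P)/\Phi(P[1])$ if this corner is $e$, and of the reciprocal otherwise. By \eqref{eq:f} and regularity, $0<\kappa_e<\infty$.

Now divide $\ZZ$ into $q$ straight segments on which $\Phi$ is $C^{1,1}$, and cut each into $n$ equal pieces. On each piece one coordinate varies, and it traces an interval that we call a \emph{cell}. Modulo $1$, the cells tile $\R/\Z$. Write their endpoints as $0=t_0<\dots<t_{qn}=1$, put $t_{i+qn}=t_i+1$, and let $L=t_p$. With indices of $X$ taken modulo $N=qn+2$, set
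\begin{equation}\label{eq:grid}
X_{i,j+1}=\Phi(t_i,t_j)\qquad\text{for }(t_i,t_j)\in\CZ.
\end{equation}
The pairs that occur form a fundamental domain for $(i,j)\mapsto(j+1,i+qn+1)$, so each diagonal of the $N$-gon occurs once. By \eqref{eq:mesh}, $X$ is a point of the associahedron of \cite{BCDMTY24} for the quiver oriented by $\ZZ$. We put $A_n(\Phi)=A(X)$.

Finally, let $h_k$ be the mass of the $k$th cell and $\gamma_k$ the value of $\gamma$ at its midpoint. The \emph{cell of $e$} is the one traced by the piece of $\ZZ$ that ends at $e$; let $h_e$ be its mass. Define
\begin{equation}\label{eq:N}
\mathcal N_n(\Phi)=\prod_{\text{cells }k}\frac1{h_k}\Big(\frac{\beta}{h_k}\Big)^{\gamma_kh_k}\cdot\prod_{\text{ends }e}h_e^{-\kappa_e}.
\end{equation}

\subsection{Kinematics and discretizations}
We work in a larger class, which is closed under cutting along a chord. Consider an oriented circle of length $\ell$ with a finite nonempty set $D$ of \emph{marked points}. An arc is \emph{marked} if its interior meets $D$.

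\begin{definition}\label{def:kin}
A \emph{kinematics} is a positive function $\Phi$ on the chords of the circle with the following properties.
\begin{enumerate}
\item[(K1)] There is a function $\gamma$, Lipschitz on each component of the complement of $D$, such that $\Phi(a,b)=x-\frac12\gamma(a)x^2+O(x^3)$ for small unmarked arcs $[a,b]$ of length $x$.
\item[(K2)] For each $d\in D$ there are $\kappa_d^\pm>0$ such that $\Phi(d-s,d+t)=s/\kappa_d^-+t/\kappa_d^++O((s+t)^2)$ for small $s,t>0$.
\item[(K3)] $\Phi$ is continuous outside a closed null set. For each $\eta>0$, it is bounded away from zero on the chords whose two arcs are longer than $\eta$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{discretization} of $\Phi$ is a sequence of inscribed polygons, indexed by $n$. Each has vertices $p_k\notin D$, weights $h_k>0$, and positive values $X$ on its diagonals. Writing $h(I)=\sum_{k\in I}h_k$, we require the following.
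\begin{enumerate}
\item[(D1)] We have $h_k=\omega(p_k)/n+O(n^{-2})$, where $\omega$ is Lipschitz on each component of the complement of $D$ and bounded away from zero. The total weight of the vertices in any arc is its length plus $O(1/n)$.
\item[(D2)] If a small unmarked arc encloses $I\ne\emptyset$ and $x=h(I)$, then $X(I)=x-\frac12\gamma(p_k)x^2+O(x^3)$ for $k\in I$.
\item[(D3)] If a small arc containing $d$ encloses $I_-$ before $d$ and $I_+$ after $d$, and $I=I_-\cup I_+\neq\emptyset$, then $X(I)=h(I_-)/\kappa_d^-+h(I_+)/\kappa_d^++O(h(I)^2)$.
\item[(D4)] $X$ converges to $\Phi$ locally uniformly outside a closed null set of chords. For each $\eta>0$, it is uniformly bounded away from zero on the diagonals whose two arcs are longer than $\eta$.
\end{enumerate}
We put $\gamma_k=\gamma(p_k)$, $\hat h_k=h_k(h_k/\beta)^{\gamma_kh_k}$ and $h_d^\pm=\omega(d\pm)/n$.
\end{definition}

Every kinematics has a \emph{standard discretization}. Cut each component of the complement of $D$ into $n$ equal cells, and place a vertex at each midpoint, weighted by the length of its cell. On a small arc, let $X$ be the value of $\Phi$ on the union of the cells of the enclosed vertices. If the arc is marked, first lengthen this union by $n^{-2}$ at both ends. On all other diagonals let $X=\Phi$.

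\begin{proposition}\label{prop:regular}
A regular point $\Phi\in\UZc$ is a kinematics on $\R/\Z$, with lengths measured by $\mu$, and \eqref{eq:grid} is a discretization of it. The marked points are the coordinates of the endpoints of the $q$ segments. The exponent $\kappa_d^\pm$ equals $\kappa_e$ on the side of an end $e$ that contains the cell of $e$, and it equals $1$ in all other cases.
\end{proposition}

\begin{proof}
The region $\CZ$ is a fundamental domain for $[1]$, and the orbits of $[1]$ are the chords of $\R/\Z$. So $\Phi$ is a function on chords, continuous away from those that come from $\ZZ$. Regularity gives (K3).

A small arc $[a,b]\subset[0,L]$ is represented in $\CZ$ by $(a,b)$, and a small arc $[a,b]\subset[L-1,0]$ by $(b,a+1)$. Hence \eqref{eq:f} gives (K1) with $\gamma=c/m^2$. It also gives (K2), with exponents $1$, at the marked points other than $0$ and $L$. Since $\ZZ$ is straight near its ends, the small arcs containing $0$ are all represented near the same edge of the strip. So a single line of \eqref{eq:f} applies to all of them, and the same is true at $L$. This gives (K2) at these two points, each exponent being the ratio of $m$ to a one-sided derivative of $f_0$ or $f_1$. These ratios are the stated numbers.

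Assign the cell $[t_{k-1},t_k]$ to the vertex $k$ if $1\le k\le p$, and to the vertex $k+1$ if $p<k\le qn$. Place this vertex at the midpoint of the cell, and weight it by the mass of the cell. The remaining vertices $0$ and $p+1$ belong to the two ends. Place each of them between its end and the midpoint of the cell of that end, with weight $h_e$. Then (D1) holds. The positions of the vertices of a diagonal differ by $O(1/n)$ from the coordinates in \eqref{eq:grid}, so (D4) holds.

A small unmarked arc encloses neither of the two extra vertices. By \eqref{eq:grid}, its value is that of $\Phi$ on the union of the enclosed cells, which gives (D2). Suppose a small marked arc encloses $i$ vertices before $d$ and $j$ after it. Then its value is given by the relevant line of \eqref{eq:f}, applied to the $i$ cells before $d$ and the $j$ cells after it. This is clear unless $d$ is an end. If $\ZZ$ begins with $b$ increasing, then the point $0$ lies between the vertices $-1$ and $0$, and indeed $X_{-1-i,\,j}=\Phi(t_j,t_{-i}+1)$. The other cases are reflections of this one. This gives (D3).
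\end{proof}

\section{Currents on small arcs}\label{sec:small}

Fix a discretization of a kinematics. Put $F(I)=B(I)\prod_{k\in I}\hat h_k$, so that \eqref{eq:BG} becomes
\begin{equation}\label{eq:F}
X(I)F(I)=\sum_{k\in I}\hat h_k\,F(I_{<k})F(I_{>k}).
\end{equation}
By (D1), every weight $h_k$ is comparable to $1/n$.

\subsection{Unmarked arcs}

\begin{lemma}\label{lem:unmarked}
Suppose a small unmarked arc encloses $I\neq\emptyset$. Let $x=h(I)$, and let $\gamma_I$ be the value of $\gamma$ at any point of the arc. Then
\[
\log F(I)=\gamma_I\,x\log x+O\big(x^{3/2}+n^{-1}\log n\big).
\]
\end{lemma}

\begin{proof}
Put $e_{kl}=\gamma_kh_kh_l$ for $k<l$, and $e_{kk}=\frac12\gamma_kh_k^2$. Write $h[k,l]=h_k+\dots+h_l$, and define
\[
e(I)=\sum_{k\le l\text{ in }I}e_{kl},\qquad
\Lambda(I)=\sum_{k\le l\text{ in }I}\frac{e_{kl}}{h[k,l]},\qquad
W(I)=B(I)\,e^{-\Lambda(I)}\prod_{k\in I}h_k.
\]
We first show that $\log W(I)=O(x^2)$.

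Since $e(I)=\frac12\gamma_Ix^2+O(x^3)$, condition (D2) gives $\log(x/X(I))=e(I)/x+O(x^2)$. For $j\in I$, put $\pi_j=h_j/x$ and
\[
\Delta_j=\Lambda(I)-\Lambda(I_{<j})-\Lambda(I_{>j})=\sum_{k\le j\le l}\frac{e_{kl}}{h[k,l]}.
\]
At most $s$ of the intervals $[k,l]\ni j$ have $s$ elements, and each of these contributes $O(1/(ns))$. Hence $\Delta_j=O(x)$. Exchanging the order of summation gives the exact identity $\sum_j\pi_j\Delta_j=e(I)/x$. Put $\xi_j=\log(x/X(I))-\Delta_j$. Then \eqref{eq:BG} reads
\[
W(I)=\sum_j\pi_j\,e^{\xi_j}\,W(I_{<j})W(I_{>j}),
\]
and there is a constant $C$ with $|\xi_j|\le Cx$ and $|\sum_j\pi_j\xi_j|\le Cx^2$.

Put $y_j=h(I_{<j})^2+h(I_{>j})^2$. Comparison with an integral gives $\sum_j\pi_jy_j\le\frac23x^2$. Let $C'=3C+12C^2$. We prove by induction on $|I|$ that $|\log W(I)|\le C'x^2$ whenever $x\le C/C'$. By Jensen's inequality,
\[
\log W(I)\ge-Cx^2-\tfrac23C'x^2\ge-C'x^2.
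\]
For the upper bound, note that $|\xi_j+C'y_j|\le2Cx\le1$, and that $e^z\le1+z+z^2$ for $|z|\le1$. Thus
\[
W(I)\le1+Cx^2+\tfrac23C'x^2+4C^2x^2=1+C'x^2.
\]
This completes the induction.

It remains to evaluate $\Lambda(I)$. Let $n_k$ be the number of $l\in I$ with $l\ge k$. By (D1), $h_l/h[k,l]=1/(l-k+1)+O(1/n)$. Summing the harmonic series gives
\[
\Lambda(I)=\sum_{k\in I}\gamma_kh_k\Big(\log n_k+C_{\mathrm E}-\tfrac12+O(n_k^{-1}+x)\Big).
\]
Since $\log F(I)=\log W(I)+\Lambda(I)-\sum_k\gamma_kh_k\log(\beta/h_k)$, we obtain
\[
\log F(I)=\sum_{k\in I}\gamma_kh_k\big(1+\log(n_kh_k)\big)+O(x^2+n^{-1}\log n).
\]
Replacing $\gamma_k$ by $\gamma_I$ and $h_k$ by $x/|I|$ changes the sum by $O(x^2\log(1/x))$. By Stirling's formula, the resulting sum is $\gamma_Ix\log x+O(n^{-1}\log n)$.
\end{proof}

\subsection{Marked arcs}

\begin{lemma}\label{lem:marked}
Suppose a small arc containing $d$ encloses $I$, with $i$ vertices before $d$ and $j$ after it. Let $x=h(I)$. Then
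\[
F(I)=\binom{i+\kappa_d^--1}{i}\binom{j+\kappa_d^+-1}{j}\,e^{O(x^{1/2})}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $d$ and write $F_{ij}=F(I)$, so that $F_{00}=1$. In each term of \eqref{eq:F}, one of the two arcs is unmarked. By Lemma~\ref{lem:unmarked} and (D1), its current times $\hat h_k$ is $h^\pm(1+O(x^{1/2}))$, according to the side of $d$ on which $k$ lies. Together with (D3), this gives
\[
Y_{ij}F_{ij}=h^-\sum_{i'<i}F_{i'j}+h^+\sum_{j'<j}F_{ij'},\qquad
Y_{ij}=\frac{ih^-}{\kappa^-}+\frac{jh^+}{\kappa^+}+O\big((ih^-)^{3/2}+(jh^+)^{3/2}\big).
\]
The solution of such a recursion decreases when the $Y_{ij}$ increase. So $F_{ij}$ lies between the two solutions obtained by replacing $Y_{ij}$ with $a_i+b_j$, where
\[
a_i=ih^-/\kappa^-\pm C(ih^-)^{3/2},\qquad b_j=jh^+/\kappa^+\pm C(jh^+)^{3/2}.
\]
These are positive for $i,j\ge1$, because the arc is small.

Each of the two solutions is a product $U_iV_j$. Here $U_0=1$ and $a_iU_i=h^-\sum_{i'<i}U_{i'}$, and $V_j$ is defined in the same way. For $i\ge1$ we find
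\[
U_i=\frac{h^-}{a_i}\prod_{k=1}^{i-1}\Big(1+\frac{h^-}{a_k}\Big)
=\frac{\kappa^-}{i}\prod_{k=1}^{i-1}\Big(1+\frac{\kappa^-}{k}\Big)\cdot
\exp O\Big(x^{1/2}+\sum_{k<i}\frac{(kh^-)^{1/2}}k\Big).
\]
This equals $\binom{i+\kappa^--1}{i}e^{O(x^{1/2})}$. The same computation applies to $V_j$.
\end{proof}

\section{The canonical function}\label{sec:limit}

\subsection{Diagrams}
Let $\Phi$ be a kinematics. Guided by the two lemmas, we give a small arc $J$ the weight
\[
w(J)=\begin{cases}
x^{\gamma(a)x}&\text{if $J=[a,a+x]$ is unmarked},\\[1ex]
\dfrac{s^{\kappa_d^--1}\,t^{\kappa_d^+-1}}{\Gamma(\kappa_d^-)\Gamma(\kappa_d^+)}&\text{if $J=[d-s,d+t]$ with $d\in D$}.
\end{cases}
\]

\begin{definition}\label{def:diagram}
A \emph{cutoff of size $\eta$} is a set $\Sh$ of arcs of length at most $\eta$. We require that it be closed under passing to subarcs, contain all sufficiently short arcs, and have a boundary of measure zero. Its members are called \emph{short}. An \emph{$\Sh$-diagram} is a triangulated inscribed polygon whose sides are short arcs and none of whose diagonals cuts off a short arc. We put
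\[
\Omega_\Sh(\Phi)=\int_{\Sh\text{-diagrams}}\ \prod_{\text{sides }J}w(J)\prod_{\text{diagonals }ab}\frac1{\Phi(a,b)}.
\]
The integral includes a sum over the number of vertices and over triangulations. It uses Lebesgue measure on unordered sets of vertices.
\end{definition}

We always take $\eta<\ell/3$, and less than half the distance between any two marked points. Let $T$ be a triangulation of the $n$th polygon of a discretization. Two short arcs cut off by edges of $T$ are nested or have disjoint interiors. So the maximal ones tile the circle. Together with the diagonals of $T$ that cut off no short arc, they form an $\Sh$-diagram, which we call the \emph{$\Sh$-skeleton} of $T$. A triangulation is the same thing as a skeleton together with a triangulation of the arc under each side. Therefore
\begin{equation}\label{eq:skeleton}
A(X)\prod_k\hat h_k=\sum_{\text{skeletons}}\ \prod_{\text{vertices}}\hat h_v\prod_{\text{sides}}F\prod_{\text{diagonals}}\frac1X.
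\end{equation}

\subsection{Convergence}

\begin{theorem}\label{thm:limit}
For every kinematics $\Phi$ there is a number $0<\Omega(\Phi)<\infty$ with the following properties.
\begin{enumerate}
\item For every discretization of $\Phi$,
\[
A(X)\prod_k\hat h_k\prod_{d\in D}(h_d^-)^{\kappa_d^--1}(h_d^+)^{\kappa_d^+-1}\longrightarrow\Omega(\Phi).
\]
\item For every cutoff $\Sh$ of small size $\eta$, we have $\Omega_\Sh(\Phi)=\Omega(\Phi)\,e^{O(\eta^{1/2})}$.
\end{enumerate}
The constants in \textup{(2)} depend only on bounds for $\ell$, for the spacing of $D$, and for the data in \textup{(K1)} and \textup{(K2)}.
\end{theorem}

\begin{proof}
Let $a_n$ be the left side of (1), and fix $\Sh$. Each marked point lies in exactly one side of a skeleton. For $h=h_d^\pm$ and $\kappa=\kappa_d^\pm$, put $u_i^\pm=h^{\kappa-1}\binom{i+\kappa-1}{i}$. Let $w_n=w$ on unmarked sides, and let $w_n=u_i^-u_j^+$ on a marked side as in Lemma~\ref{lem:marked}.

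Apply Lemmas~\ref{lem:unmarked} and \ref{lem:marked} to \eqref{eq:skeleton}. The sum of $x^{3/2}$ over the sides is $O(\eta^{1/2})$, and there are $|D|$ marked sides. Hence
\begin{equation}\label{eq:Sigma}
a_n=\sum_M\Sigma_{n,M}\exp O\Big(\eta^{1/2}+\frac{M\log n}{n}\Big),\qquad
\Sigma_{n,M}=\sum\ \prod_{\text{vertices}}h_v\prod_{\text{sides}}w_n\prod_{\text{diagonals}}\frac1X,
\end{equation}
where the last sum is over the skeletons with $M$ vertices.

We bound $\Sigma_{n,M}$, allowing constants to depend on $\Sh$. The factors $1/X$ are bounded by (D4), and so are the weights of unmarked sides. Charge the factors $u_i^-$ and $u_j^+$ of a marked side to its two endpoints. No vertex is charged twice, and
\begin{equation}\label{eq:u}
h\sum_{i<s}u_i^\pm=h^\kappa\binom{s+\kappa-1}{s-1}=O\big((sh)^\kappa\big).
\end{equation}
So the total weight of all vertices, charges included, is bounded. An $M$-gon has at most $4^M$ triangulations, and therefore
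\begin{equation}\label{eq:factorial}
\Sigma_{n,M}\le C_\Sh^M/M!\,.
\end{equation}
The same argument bounds the part of $\Omega_\Sh(\Phi)$ with $M$ vertices, so $\Omega_\Sh(\Phi)$ is finite.

Now fix $M$. By \eqref{eq:u}, the skeletons with a vertex within distance $\delta$ of $D$ contribute an amount that tends to zero with $\delta$, uniformly for large $n$. The other skeletons form a Riemann sum. Its integrand is bounded and converges locally uniformly outside a closed null set. Indeed, if the vertex charged with $u_i^\pm$ is at distance $s$ from $d$, then (D1) shows that $u_i^\pm$ converges, locally uniformly in $s>0$, to a continuous function of the form $s^{\kappa-1}\Gamma(\kappa)^{-1}e^{O(s)}$. Hence $\Sigma_{n,M}$ converges to the part of $\Omega_\Sh(\Phi)$ with $M$ vertices, up to a factor $e^{O(\eta)}$ that is uniform in $M$.

By \eqref{eq:factorial} we may sum over $M$ in \eqref{eq:Sigma}. This gives
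\[
e^{-C\eta^{1/2}}\,\Omega_\Sh(\Phi)\le\liminf a_n\le\limsup a_n\le e^{C\eta^{1/2}}\,\Omega_\Sh(\Phi),
\]
with $C$ independent of $\Sh$. Take for $\Sh$ the set of all arcs of length at most $\eta$. Any triangulated polygon whose sides have lengths between $\eta/2$ and $\eta$ is then a diagram, so $\Omega_\Sh(\Phi)>0$. Letting $\eta\to0$, we see that $a_n$ has a finite positive limit. This limit equals $\lim_{\eta\to0}\Omega_\Sh(\Phi)$, which does not involve the discretization. This proves (1) and (2).

Finally, $C$ comes only from the two lemmas and from (D1). Using the standard discretization gives the last assertion.
\end{proof}

Marking an additional point, with both exponents equal to $1$, changes $w$ on one side of each diagram by a factor $e^{O(\eta^{1/2})}$. So it does not change $\Omega(\Phi)$.

\begin{corollary}\label{cor:limit}
If $\Phi\in\UZc$ is regular, then $A_n(\Phi)/\mathcal N_n(\Phi)\to\Omega(\Phi)$. The limit does not depend on the division of $\ZZ$ into segments.
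\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:regular} with Theorem~\ref{thm:limit}. The vertices assigned to cells account for the first product in \eqref{eq:N}. The extra vertex and the exponent at an end $e$ contribute $(1+o(1))\,h_e\cdot h_e^{\kappa_e-1}$.
\end{proof}

To obtain \eqref{eq:linear}, take $q=1$. Then $\sum_k\log h_k=n\int\log m-n\log n+o(1)$, and $\sum_k\gamma_kh_k\log(\beta/h_k)=\int\frac cm\log\frac{\beta n}m+o(1)$. For instance, the point $(b-a)(1-b+a)$ of Example~\ref{xmp:constant} has $\nu=4$.

The proof also controls the individual terms of the amplitude. The \emph{Feynman measure} gives a triangulation $T$ the probability $A(X)^{-1}\prod_{ij\in T}X_{ij}^{-1}$.

\begin{proposition}\label{prop:law}
Fix a cutoff $\Sh_0$ of small size. Under the Feynman measure, the number of vertices of the $\Sh_0$-skeleton is tight. Let $\psi_n$ be functions of the $\Sh_0$-skeleton with values in $[0,1]$. If they converge locally uniformly to a continuous function outside a closed null set of diagrams, then $\E\psi_n$ converges.
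\end{proposition}

\begin{proof}
Tightness follows from \eqref{eq:Sigma} and \eqref{eq:factorial}. For $\Sh\subset\Sh_0$, the $\Sh_0$-skeleton is obtained from the $\Sh$-skeleton by deleting vertices, and the choice of vertices is locally constant outside a closed null set. So we may insert the factor $\psi_n$ in \eqref{eq:Sigma} and repeat the proof. It shows that $\limsup a_n\E\psi_n\le e^{2C\eta^{1/2}}\liminf a_n\E\psi_n$ for every small $\eta$.
\end{proof}

\section{Factorization}\label{sec:factor}

\subsection{Facet points}

\begin{definition}\label{def:facet}
Let $X_0=(a_0,b_0)$ be an interior point of $\CZ$, with neither coordinate congruent to $0$ or $L$ modulo $1$. A piecewise smooth $\Phi_0\in\UZc$ is a \emph{facet point at $X_0$} if $\Phi_0(X_0)=0$ and the lower bound of Definition~\ref{def:regular} holds outside each neighborhood of $X_0$.
\end{definition}

Let $\mu_0$ be the mass of $\Phi_0$. For $(a,b)$ near $X_0$, let $\sigma$ be the signed $\mu_0$-mass from $a$ to $a_0$, and $\tau$ that from $b_0$ to $b$. Both increase as the arc $[a,b]$ grows. By \eqref{eq:f},
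\begin{equation}\label{eq:cone}
\Phi_0(a,b)=g_1(\sigma)+g_2(\tau)+O(\sigma^2+\tau^2),\qquad
g_i(\sigma)=|\sigma|/\kappa_i^\pm\quad\text{for }\pm\sigma>0,
\end{equation}
where $0<\kappa_i^\pm\le\infty$. Put $K_i=\kappa_i^-+\kappa_i^+$ and $K=K_1+K_2$.

We have $K_i>1$. Indeed, if $0<a_0<L$, then \eqref{eq:mesh} gives
\[
\Phi_0(a,b_0)=\Phi_0(a,a_0)-\int_a^{a_0}\!\!\int_{a_0}^{b_0}\intc\qquad(a<a_0),
\]
so $\kappa_1^+>1$. If $L-1<a_0<0$, the rectangle with corners $X_0$ and $(a,a_0+1)$, where $a>a_0$, gives $\kappa_1^->1$ in the same way. The argument for $b_0$ is symmetric.

Suppose that the four exponents are finite. Gluing the two ends of the arc $[a_0,b_0]$ gives a circle. By \eqref{eq:cone}, the restriction $\Phi^-$ of $\Phi_0$ to its chords is a kinematics, in which the glued point is marked and has exponents $\kappa_1^-$ and $\kappa_2^-$. The complementary arc gives a kinematics $\Phi^+$, with exponents $\kappa_1^+$ and $\kappa_2^+$ at the glued point. These correspond to the two factors of the facet described in \cite[Section 2]{AHST22}.

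\begin{example}
Take $\ZZ=\ZZ_+$ and $\intc=2$, and let $v=b_0-a_0$. Let $m=v$ on $[a_0,b_0]$ and $m=1+v$ elsewhere. Suppose the parts of $[a,b]$ inside and outside $[a_0,b_0]$ have lengths $x$ and $y$. Then
\[
\Phi_0(a,b)=(v-x)(x+2y)+y(1-v-y).
\]
This is a facet point with $\kappa_i^-=1$ and $\kappa_i^+=(1+v)/(1-v)$. The pole in the next theorem has order $(3+v)/(1-v)$.
\end{example}

\begin{theorem}\label{thm:factor}
Let $\Phi_0$ be a facet point at $X_0$ and let $\Phi_1$ be regular. Put $\Phi_\e=(1-\e)\Phi_0+\e\Phi_1$ and $\delta=\Phi_\e(X_0)$. If the four exponents are finite, then
\[
\lim_{\e\to0}\delta^{K-1}\,\Omega(\Phi_\e)=\frac{\Gamma(K-1)}{\Gamma(K_1)\Gamma(K_2)}
\Big(\prod_{i,\pm}\Gamma(\kappa_i^\pm)(\kappa_i^\pm)^{1-\kappa_i^\pm}\Big)\,\Omega(\Phi^-)\,\Omega(\Phi^+).
\]
Otherwise $\delta^k\,\Omega(\Phi_\e)\to\infty$ for every $k$.
\end{theorem}

\subsection{Chains of diagonals}
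The pole comes from long chains of nested diagonals near $X_0$. We first sum these chains in a model that can be solved exactly.

Let $r$ be small and let $\mathcal B=[-r,r]^2$. Let $\tilde g_i(\sigma)=g_i(\sigma)+O(|\sigma|^{3/2})$, where the exponents are finite and $K>1$. Let $V_1$ and $V_2$ denote integration from $-r$ in the variables $\sigma$ and $\tau$. For $\delta>0$, put $P=\delta+\tilde g_1(\sigma)+\tilde g_2(\tau)$ and
\[
G_\delta=\sum_{k\ge0}P^{-1}\big((V_1+V_2)P^{-1}\big)^k=(P-V_1-V_2)^{-1}.
\]
The series converges because $V_1+V_2$ is a Volterra operator. We regard the kernel of $G_\delta$ as a measure on the pairs of points $(\sigma_0,\tau_0)$, $(\sigma_1,\tau_1)$ of $\mathcal B$, the first being the input.

\begin{lemma}\label{lem:chain}
As $\delta\to0$, the measure $\delta^{K-1}G_\delta$ converges in total variation. The limit is supported on $\sigma_0,\tau_0<0<\sigma_1,\tau_1$, and there it has density
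\[
\frac{\Gamma(K-1)}{\Gamma(K_1)\Gamma(K_2)}\,
g_1(\sigma_0)^{\kappa_1^--1}g_2(\tau_0)^{\kappa_2^--1}g_1(\sigma_1)^{\kappa_1^+-1}g_2(\tau_1)^{\kappa_2^+-1}\,e^{O(r^{1/2})}.
\]
\end{lemma}

\begin{proof}
For $\lambda\notin(-\infty,0]$, let $R_i(\lambda)=(\lambda+\tilde g_i-V_i)^{-1}$ and $Q=1/(\lambda+\tilde g_i)$. Solving a first order differential equation shows that $R_i(\lambda)$ is multiplication by $Q$ plus the operator with kernel
\begin{equation}\label{eq:resolvent}
Q(\sigma_0)\,Q(\sigma_1)\exp\int_{\sigma_0}^{\sigma_1}Q\qquad(\sigma_0<\sigma_1).
\end{equation}
Replacing $Q$ by $|Q|$ and integrating, we see that the total variation of $R_i(\lambda)$ on a square $J\times J$ is at most $\exp(\int_J|Q|)-1$.

From now on let $\operatorname{Re}\lambda>0$. Then $Q-1/(\lambda+g_i)=O(|\sigma|^{-1/2})$ and $|\lambda+g_i|^2\ge|\lambda|^2+g_i^2$. Hence, for $0<s\le r$,
\[
\Big|\int_0^{\pm s}|Q|\,\Big|\le\kappa_i^\pm\log(1+s/|\lambda|)+O(1).
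\]
So the total variation of $R_i(\lambda)$ is $O(|\lambda|^{-K_i})$ for $|\lambda|\le1$. It is $O(1/|\lambda|)$ for $|\lambda|\ge1$, since $|Q|\le1/|\lambda|$.

Apply the same bound to $J=[-s,r]$ and to $J=[-r,s]$. For $|\lambda|\le s$, it shows that the part of $\lambda^{K_i}R_i(\lambda)$ outside $\{\sigma_0<-s,\ \sigma_1>s\}$ has total variation $O(s^{\kappa_i^-}+s^{\kappa_i^+})$. On that set we use \eqref{eq:resolvent} and the formula
\[
\exp\int_{\sigma_0}^{\sigma_1}\frac{d\sigma}{\lambda+g_i}
=\Big(1+\frac{g_i(\sigma_0)}\lambda\Big)^{\kappa_i^-}\Big(1+\frac{g_i(\sigma_1)}\lambda\Big)^{\kappa_i^+}.
\]
The integral of $Q-1/(\lambda+g_i)$ converges uniformly as $\lambda\to0$, by dominated convergence, and its limit is $O(r^{1/2})$. Therefore $\lambda^{K_i}R_i(\lambda)$ converges in total variation as $\lambda\to0$. The limit has density $g_i(\sigma_0)^{\kappa_i^--1}g_i(\sigma_1)^{\kappa_i^+-1}e^{O(r^{1/2})}$ on $\sigma_0<0<\sigma_1$.

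The bounded operators $\tilde g_1-V_1$ and $\tilde g_2-V_2$ commute, and their spectra lie in $[0,\infty)$. Hence
\[
G_\delta=\frac1{2\pi}\int_{-\infty}^\infty R_1(\tfrac\delta2+\mathrm iy)\otimes R_2(\tfrac\delta2-\mathrm iy)\,dy.
\]
To check this, multiply the integrand by $P-V_1-V_2$. The result is $R_1+R_2$, and each of these two terms has principal value integral $\pi$.

The range $|\frac\delta2+\mathrm iy|\ge1$ contributes $O(1)$ to the integral. On the rest, substitute $y=\delta u$. After multiplication by $\delta^{K-1}$, the integrand is $O(|\frac12+\mathrm iu|^{-K})$ in total variation. Since $K>1$, dominated convergence applies. The lemma follows from Cauchy's beta integral
\[
\frac1{2\pi}\int_{-\infty}^\infty(\tfrac12+\mathrm iu)^{-K_1}(\tfrac12-\mathrm iu)^{-K_2}\,du=\frac{\Gamma(K-1)}{\Gamma(K_1)\Gamma(K_2)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}
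Mark the points $a_0$ and $b_0$; their exponents in $\Phi_\e$ are equal to $1$. Fix a small $r$, and identify $\mathcal B$ with the set of chords with $|\sigma|,|\tau|\le r$. Let $\Sh$ consist of the arcs of $\mu_0$-mass at most $2r$. The mass of $\Phi_\e$ has density $1+O(\e)$ with respect to $\mu_0$, and the data in (K1) and (K2) are bounded uniformly in $\e$. So Theorem~\ref{thm:limit} gives $\Omega(\Phi_\e)=\Omega_\Sh(\Phi_\e)e^{O(r^{1/2})}$, uniformly in $\e$.

The diagonals of an $\Sh$-diagram that lie in $\mathcal B$ are nested. Consider the polygon between two consecutive ones. Any diagonal of it would cut off a short arc or lie in $\mathcal B$, so this polygon is a triangle. Conversely, the third side of such a triangle is always short. Cutting along the innermost and outermost diagonals in $\mathcal B$, we obtain
\begin{equation}\label{eq:cut}
\Omega_\Sh(\Phi_\e)=E_\e+\langle\Out_\e,\,H_\e\In_\e\rangle.
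\end{equation}
Here $E_\e$ is the contribution of the diagrams with no diagonal in $\mathcal B$. The function $\In_\e(\sigma,\tau)$ is the integral over the part of the diagram inside the chord $(\sigma,\tau)$, subject to having no further diagonal in $\mathcal B$. The function $\Out_\e$ is defined in the same way for the outside. The positive kernel $H_\e$ sums over the chains in $\mathcal B$, with the weights of their diagonals, vertices and short sides.

The diagonals that occur in $E_\e$, $\In_\e$ and $\Out_\e$ avoid $\mathcal B$, so $\Phi_\e$ is bounded below on them uniformly in $\e$. The proof of \eqref{eq:factorial} shows that, for fixed $r$, these three quantities are uniformly bounded. By dominated convergence, $\In_\e$ and $\Out_\e$ converge pointwise to the corresponding functions $\In_0$ and $\Out_0$ for $\Phi_0$.

In a chain, a step from $\sigma$ to $\sigma'$ has a short side of weight $\exp O(|\sigma|^{1/2}+|\sigma'|^{1/2})$, and similarly for $\tau$. Each vertex carries a density $1+O(\e)$. Charge these factors to the adjacent diagonals of the chain. By \eqref{eq:cone}, the effect is to replace $\Phi_\e(\sigma,\tau)$ by
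\[
\Phi_\e(\sigma,\tau)\big(1+O(\e+|\sigma|^{1/2}+|\tau|^{1/2})\big)
=\delta+g_1(\sigma)+g_2(\tau)+O\big(\delta^{3/2}+|\sigma|^{3/2}+|\tau|^{3/2}\big).
\]
Suppose that the exponents are finite. Then $H_\e$ lies between the two kernels of Lemma~\ref{lem:chain} with parameters $\delta\pm C\delta^{3/2}$ and $\tilde g_i=g_i\pm C|\sigma|^{3/2}$. By \eqref{eq:cut}, the upper and lower limits of $\delta^{K-1}\Omega(\Phi_\e)$ are both equal, up to a factor $e^{O(r^{1/2})}$, to
\begin{equation}\label{eq:product}
\frac{\Gamma(K-1)}{\Gamma(K_1)\Gamma(K_2)}
\iint_{[-r,0]^2}\In_0\,g_1^{\kappa_1^--1}g_2^{\kappa_2^--1}\cdot
\iint_{[0,r]^2}\Out_0\,g_1^{\kappa_1^+-1}g_2^{\kappa_2^+-1}.
\end{equation}

On the circle of $\Phi^-$, define a cutoff $\Sh^-$ as follows. It consists of the arcs of $\Sh$ that avoid the glued point, and the arcs that extend at most $r$ on each side of the glued point. The side of an $\Sh^-$-diagram that contains the glued point is a chord in $[-r,0]^2$. The rest of the diagram is precisely a configuration counted by $\In_0$. By the definition of $w$, the first integral in \eqref{eq:product} therefore equals
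\[
\Omega_{\Sh^-}(\Phi^-)\prod_{i=1,2}\Gamma(\kappa_i^-)(\kappa_i^-)^{1-\kappa_i^-}.
\]
The second integral is evaluated in the same way. Letting $r\to0$ and using Theorem~\ref{thm:limit}(2) proves the formula.

If some exponents are infinite, replace them by a large finite number. This increases $g_1$ and $g_2$, so the lower bound for $H_\e$ remains valid. The functions $\In_0$ and $\Out_0$ are positive on $[-r,0]^2$ and $[0,r]^2$ respectively, as one sees from polygons whose other sides have lengths between $r$ and $2r$. Hence $\liminf\delta^{K-1}\Omega(\Phi_\e)>0$ for arbitrarily large values of $K$. \qed

\section{The open string}\label{sec:string}

Let $\Phi$ be a regular point for $\ZZ_+$. Number the cells $1,\dots,N-2$. For $i\le j$, let $c_{ij}$ be the integral of $\intc(s,u)$ over the pairs $s<u$ with $s$ in cell $i$ and $u$ in cell $j$. For an interval $I$ of cells, \eqref{eq:f} gives $X(I)=h(I)-\sum_{i\le j\text{ in }I}c_{ij}$. Since $\Phi(0,1)=0$, the sum of all the $c_{ij}$ is the total mass $\ell$. The \emph{stringy canonical function} \cite{AHL21} is
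\[
A_n^{\alpha'}(\Phi)=(\alpha')^{N-3}\int_{\R_{>0}^{N-2}/\R_{>0}}\ \prod_jy_j^{\alpha'h_j}\prod_{i\le j}(y_i+\dots+y_j)^{-\alpha'c_{ij}}\prod_{j>1}d\log\frac{y_j}{y_1}.
\]
This is the Koba--Nielsen integral, with the $y_j$ the gaps between consecutive punctures.

\begin{theorem}\label{thm:string}
For every $\alpha'>0$, the ratio $A_n^{\alpha'}(\Phi)/A_n(\Phi)$ converges as $n\to\infty$. For every $n$ it lies between $(1+\alpha'\ell)^{-\alpha'\ell}$ and $1$.
\end{theorem}

Together with Corollary~\ref{cor:limit}, this proves Theorem~\ref{thm:C}.

\begin{proof}
Root the polygon at the edge that contains the point $0$. A triangulation $T$ becomes a binary tree. Its nodes are intervals $I$ of cells, and each cell $k$ is the apex of one node $I_k$.

Put $\theta_j=-\log y_j$. Up to a null set, the domain of integration is the disjoint union of the unimodular cones $\theta=\sum_{I\in T}z_I\mathbf 1_I$, where $z_I>0$ and the root is omitted. On such a cone,
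\[
\sum_jh_j\theta_j-\sum_{i\le j}c_{ij}\min_{[i,j]}\theta=\sum_{I\in T}z_IX(I).
\]
For $s<u$, let $J$ be the set of cells that meet $[s,u]$, and let $v$ be the cell at which $\theta$ attains its minimum on $J$. Thus $I_v$ is the smallest node containing $J$. We obtain
\[
\frac{A_n^{\alpha'}(\Phi)}{A_n(\Phi)}=\E\,e^{-\alpha'S},\qquad
S=\iint_{s<u}\intc(s,u)\log Y(s,u)\,ds\,du,\qquad
Y(s,u)=\sum_{k\in J}e^{\theta_v-\theta_k}\ge1.
\]
Here $T$ has the Feynman distribution. Given $T$, the $z_I$ are independent exponential variables with rates $\alpha'X(I)$.

Fix $T$. For a node $I$ other than the root, let $q_I=\E\,e^{-z_I}=\alpha'X(I)/(1+\alpha'X(I))$, and let
\[
\rho(I)=\sum_{k\in I}\ \prod_{I_k\subseteq I'\subseteq I}q_{I'},
\]
where $I'$ runs over nodes. Then $\rho(I)=q_I(1+\rho(I_{<k})+\rho(I_{>k}))$, where $k$ is the apex of $I$ and $\rho(\emptyset)=0$. Since $X(I)\le h(I)$, induction gives
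\begin{equation}\label{eq:rho}
\rho(I)\le\alpha'h(I).
\end{equation}
Hence $\E[Y(s,u)\mid T]\le1+\alpha'\ell$, and so $\E S\le\ell\log(1+\alpha'\ell)$. Jensen's inequality gives the stated bounds.

For convergence, take small numbers $\eta<\delta$. By the $\eta$-skeleton we mean the skeleton for the cutoff of all arcs of mass at most $\eta$. Let $\mathcal R_\delta$ be the set of pairs $(s,u)$ for which each of $[0,s]$, $[s,u]$ and $[u,1]$ has mass greater than $2\delta$. Let $Y'$ be the part of the sum $Y$ that comes from vertices of the $\eta$-skeleton, and put $S'=\iint_{\mathcal R_\delta}\intc\log Y'$.

Let $(s,u)\in\mathcal R_\delta$. A cell of $J$ that is not a vertex of the $\eta$-skeleton lies under a side that avoids the point $0$. One endpoint of that side is in $J$ and has a smaller value of $\theta$. So $v$ is a vertex of the $\eta$-skeleton, and $Y'\ge1$.

If a node $I'$ is strictly contained in $I_v$, then it misses an end of $J$, so its complementary arc has mass greater than $\delta$. If $I'$ also contains a vertex of the $\eta$-skeleton, it is therefore a diagonal of that skeleton. Thus $S'$ depends only on the $\eta$-skeleton and on the variables $z_I$ of its diagonals. As $n\to\infty$ and the skeleton converges to a generic diagram, the rates of these variables converge. So does the set of its vertices that lie in $J$, for almost every $(s,u)$. By bounded convergence, Proposition~\ref{prop:law} applies to $\psi_n=\E[e^{-\alpha'S'}\mid T]$. Hence $\E\,e^{-\alpha'S'}$ converges.

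It remains to compare $S$ with $S'$. The difference $Y-Y'$ is a sum over the sides $I$ of the $\eta$-skeleton that meet $J$. Let $I^*\subseteq I_v$ be the parent node of such a side. By \eqref{eq:rho}, the conditional expectation of its contribution is at most $\alpha'h(I)$, and it is at most $\alpha'h(I^*)\cdot\alpha'h(I)$ if $I^*\ne I_v$. So the sides with $I^*\neq I_v$ and $h(I^*)\le\delta$ contribute at most $(\alpha')^2\delta\ell$ in total.

For every other side, $I^*$ is either $I_v$ or a diagonal of the $\delta$-skeleton. If that skeleton has $M_\delta$ diagonals, there are at most $2(1+M_\delta)$ such sides, and each contributes at most $\alpha'\eta$. Since $0\le\log Y-\log Y'\le Y-Y'$, we get
\[
0\le\E[S-S'\mid T]\le\log(1+\alpha'\ell)\iint_{(s,u)\notin\mathcal R_\delta}\intc
\ +\ (\alpha'\ell)^2\delta+2\alpha'\ell\,\eta\,(1+M_\delta).
\]
By Proposition~\ref{prop:law}, $M_\delta$ is tight. So $\limsup_n|\E\,e^{-\alpha'S}-\E\,e^{-\alpha'S'}|$ tends to zero if we let first $\eta\to0$ and then $\delta\to0$. Therefore $\E\,e^{-\alpha'S}$ is a Cauchy sequence.
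\end{proof}

\end{document}
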